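\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\def\m{\mathfrak{m}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\e{\mathbf{e}}

\begin{document}
\title{The F-signature of a multigraded ring of complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singh proved that normal affine semigroup rings have rational F-signature. We
extend this to normal multigraded rings of complexity one over fields algebraic
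over $\F_p$. The condition on the field is needed: over every other
algebraically closed field of positive characteristic, we construct a
four-dimensional ring of complexity one with transcendental F-signature. We also
show that in complexity one the F-signature tends to a rational number as
$p\to\infty$. The proofs rest on a formula for the F-signature as an integral of
syzygy gaps.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a perfect field of characteristic $p>0$; the letter $q$ always stands
for a power $p^e$ of $p$. By a {\it multigraded ring}\/ over $K$ we mean a
finitely generated $K$-algebra $R$ which is a domain, with a grading by some
$\N^r$ such that $R_0=K$. Let $\m$ be its homogeneous maximal ideal, and $a_q$
the largest rank of a free summand of $R_\m^{1/q}$. The {\it F-signature}\/ of
Huneke and Leuschke \cite{HL} is
$$
s(R)=\lim_{q\to\infty}\frac{a_q}{q^{\dim R}}.
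$$
The limit exists by Tucker \cite{Tu}, and is positive precisely when $R$ is
strongly F-regular \cite{AL}.

If $M$ is the group generated by the degrees occurring in $R$, the
{\it complexity}\/ of $R$ is $\dim R-\rank M$. The normal rings of complexity
zero are the normal semigroup rings. For these, Singh \cite{Si} proved that
$s(R)$ is a rational number which does not depend on $p$; it is the volume of a
polytope \cite{WY,VK}. Our main result settles the rationality question in the
next case.

\begin{theorem}\label{main}
Let $K$ be a perfect field of characteristic $p>0$.
\begin{enumerate}
\item If $K$ is algebraic over $\F_p$, then every normal multigraded ring over
$K$ of complexity at most one has rational F-signature.
\item If $K$ is algebraically closed and is not algebraic over $\F_p$, then there
is a strongly F-regular multigraded ring over $K$, of dimension four and
complexity one, whose F-signature is transcendental.
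\end{enumerate}
\end{theorem}

Independence of the characteristic persists in an asymptotic form. A normal ring
of complexity one determines a curve and some combinatorial data, its
{\it type}, which are described in Section~\ref{rings}. If the curve has positive
genus, then $s(R)=0$. For genus zero we prove:

\begin{theorem}\label{limit}
For each type there are a rational number $s_\infty$ and a constant $\Theta$ such
that
$$
0\le s_\infty-s(R)\le \Theta/p^2
$$
whenever $R$ is a normal multigraded ring of complexity one, genus zero and the
given type, over an algebraically closed field of any characteristic $p>0$.
\end{theorem}

It was suggested in \cite{Si} that the F-signature is always rational. Truong
\cite{Tr} recently disproved this by establishing a conjecture of Monsky
\cite{Mo2}:

\begin{theorem}[Truong]
Let $h=x^3+y^3+xyz$. The ring $\F_2[u,v,x,y,z]/(uv+h)$ has F-signature
$\frac23-\frac{5}{14\sqrt7}$. The seven-dimensional hypersurface over $\F_2$
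defined by $uv+h(x,y,z)+h(x',y',z')$ has transcendental F-signature.
\end{theorem}

The first of these rings has complexity two. Thus the bound on the complexity in
Theorem~\ref{main}\,(1) is sharp, at least for $p=2$. Theorem~\ref{main}\,(2)
gives, to our knowledge, the first irrational F-signatures in odd
characteristic, and lowers the dimension of a transcendental example from seven
to four. Unlike Truong's rings, ours require a transcendental element in $K$. We
do not know whether an irrational F-signature occurs in dimension three. For
earlier computations of limits as $p\to\infty$, see \cite{CSTZ,BCPT}.

Our main tool is the syzygy gap, introduced by Han \cite{Ha} and studied by
Monsky and Teixeira \cite{Mo1,MT,Te}. Lemmas \ref{linear}, \ref{finite} and
\ref{mason} are versions of their results, proved here in the form we need.
Frobenius splittings in the presence of a torus action were described by
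Achinger, Ilten and S\"u\ss\ \cite{AIS}, and Lemma~\ref{formula} starts from a
description of the same kind. The transcendence comes from Lech's observation
\cite{Le} that $(\theta+1)^j=\theta^j+1$ holds in $\F_p(\theta)$ exactly when $j$
is a power of $p$.

\section{Syzygy gaps}

From now on $K$ is algebraically closed. Let $S=K[x,y]$, and fix distinct points
$z_1,\dots,z_n$ of $\PP^1$, defined by linear forms $\ell_1,\dots,\ell_n$. We
write $\ell^c=\prod\ell_i^{c_i}$ for $c\in\N^n$ and $|t|=\sum|t_i|$ for
$t\in\R^n$. The standard basis of $\R^n$ is $\e_1,\dots,\e_n$, and
$\xi_+=\max\{\xi,0\}$.

Adapting a term from \cite{Te}, we call a surjection $\pi:E\to L$ from a rank two
bundle on $\PP^1$ to a line bundle a {\it cell}. Cells are considered up to
isomorphism and twisting by line bundles. If $E\cong\cO(d_1)\oplus\cO(d_2)$, the
{\it gap}\/ of the cell is $|d_1-d_2|$. This is the maximum of $2\deg N-\deg E$
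over all line subbundles $N$ of $E$.

Given a cell $\cE$ and $c\in\N^n$, pull $\pi$ back by the $e$th power of the
absolute Frobenius map, and take the preimage of $L^q(-\sum c_iz_i)$. This gives
a new cell $\cE[q,c]$, and
$$
\cE[q,c][q',c']=\cE[qq',q'c+c'].
$$
Pulling back multiplies the gap by $q$, and adding $\e_i$ to $c$ changes it by
$\pm1$. Hence $\delta_\cE(c/q)=q^{-1}\gap\cE[q,c]$ is well-defined, and extends
to a function on $\R_{\ge0}^n$ satisfying
\begin{equation}\label{zoom}
|\delta_\cE(t)-\delta_\cE(t')|\le|t-t'|,\qquad
\delta_{\cE[q,c]}(t)=q\,\delta_\cE\Big(\frac{c+t}{q}\Big).
\end{equation}

Coprime forms $G,H$ define a cell $\cO(-\deg G)\oplus\cO(-\deg H)\to\cO$, denoted
$\langle G,H\rangle$. If $\ell_i\mid G$, $\ell_j\mid H$ and $0\le\nu\le q$, then
$(\ell_i\ell_j)^\nu$ divides $AG^q+BH^q$ if and only if $\ell_j^\nu\mid A$ and
$\ell_i^\nu\mid B$. Therefore
\begin{equation}\label{step}
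\langle G,H\rangle[q,\nu(\e_i+\e_j)]=\langle G^q/\ell_i^\nu,\,H^q/\ell_j^\nu\rangle.
\end{equation}
We set $\cS=\langle x,y\rangle$ and $\delta=\delta_\cS$. The bundle of $\cS[q,c]$
is the syzygy bundle of $x^q,y^q,\ell^c$.

\begin{lemma}\label{linear}
Let $\cE$ be a cell, $N\subset E$ a line subbundle, and $h=2\deg N-\deg E$. Set
$\epsilon_i=1$ if $\pi|_N$ vanishes at $z_i$, and $\epsilon_i=-1$ otherwise. If
$t\in[0,1]^n$ and $h+\sum\epsilon_it_i>0$, then
$$
\delta_\cE(t)=h+\sum\epsilon_it_i.
$$
In particular, if $\gap\cE>n$, then $\delta_\cE$ has this form on all of
$[0,1]^n$, with $h=\gap\cE$.
\end{lemma}

\begin{proof}
We may assume $t=c/q$. The pullback of $N$ meets the bundle $E'$ of $\cE[q,c]$ in
the line subbundle $N'=N^q(-\sum_{\epsilon_i=-1}c_iz_i)$. We have
$2\deg N'-\deg E'=qh+\sum\epsilon_ic_i>0$. So $N'$ is a direct summand of $E'$,
and this number is the gap.
\end{proof}

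\begin{lemma}\label{finite}
Suppose the $\ell_i$ have coefficients in a finite field. Then, up to adding
integer constants, only finitely many functions on $[0,1]^n$ are restrictions of
some $\delta_{\cS[q,c]}$.
\end{lemma}

\begin{proof}
Lemma~\ref{linear} handles the cells with gap greater than $n$. For any cell
$\cE$, the restriction of $\delta_\cE$ to $[0,1]^n$ depends only on $E$, up to
twist, and on the kernels of $\pi$ in the fibres over the $z_i$. The cells
$\cS[q,c]$ are defined over the given finite field, so those with gap at most $n$
give only finitely many such data.
\end{proof}

\begin{lemma}\label{volume}
Suppose the $\ell_i$ have coefficients in a finite field. Let $P\subset\R^d$ be a
rational polytope. Let $c:\R^d\to\R^n$ and $\lambda:\R^d\to\R$ be affine maps
with rational coefficients, such that $c(P)\subset\R_{\ge0}^n$. Then
$$
\Omega=\{\xi\in P:\lambda(\xi)\le\delta(c(\xi))\}
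$$
has rational volume.
\end{lemma}

\begin{proof}
For $\nu\in\Z^d$, let $\Omega_{q,\nu}=\{\xi\in[0,1]^d:(\nu+\xi)/q\in\Omega\}$. We
first show that only finitely many distinct sets arise in this way.

Let $N$ be a common denominator for the coefficients of $c$, of $\lambda$, and of
the inequalities defining $P$. If $\phi$ is one of these affine functions and
$\phi_0$ its linear part, then $q\phi((\nu+\xi)/q)-\phi_0(\xi)$ is a constant in
$\frac1N\Z$. When this constant is large in absolute value, the inequality
$\phi\ge0$ holds everywhere or nowhere on the cube. So the inequalities defining
$P$ cut out only finitely many subsets of $[0,1]^d$.

The remaining inequality reads
$$
\lambda_0(\xi)+\kappa\le q\,\delta\Big(\frac{\gamma+\kappa'+c_0(\xi)}q\Big),
$$
where $\kappa\in\frac1N\Z$, $\gamma\in\Z^n$, and
$\kappa'\in\frac1N\Z^n\cap[0,1)^n$. The points $\kappa'+c_0(\xi)$ lie in the
interior of a fixed box with integer vertices. Consider the function
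$t\mapsto q\delta((\gamma+t)/q)$ on the part of this box where $\gamma+t\ge0$.
There are finitely many possibilities for this domain. On each unit cube in it,
the function is an integer plus one of finitely many functions, by \eqref{zoom}
and Lemma~\ref{finite}. Since the function is $1$-Lipschitz, the same is true on
the whole domain. We absorb the integer into $\kappa$. Once again only finitely
many values of $\kappa$ give a nontrivial condition, and the claim follows.

Let $\Omega_0=\emptyset$, $\Omega_1=[0,1]^d$, $\Omega_2,\dots,\Omega_k$ be a list
of the sets $\Omega_{q,\nu}$ and the two trivial sets, and let $v_i$ be the
volume of $\Omega_i$. Cutting the cube into $p^d$ equal cubes gives equations
$v_i=\sum_jm_{ij}v_j$, where $(m_{ij})$ is a stochastic matrix with rational
entries. For $i\ge2$, the set $\Omega_i$ is closed and is not the whole cube, so
it misses one of the cubes of a sufficiently fine subdivision. Thus the state $0$
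can be reached from every state $i\ge2$, and $(m_{ij})_{i,j\ge2}$ has spectral
radius less than $1$. The equations therefore determine the $v_i$ from $v_0=0$
and $v_1=1$, and so the $v_i$ are rational. Finally, the volume of $\Omega$ is
the finite sum of the volumes of the sets $\Omega_{1,\nu}$.
\end{proof}

\begin{lemma}\label{mason}
Let $\delta_\infty(t)=\max_i\,(2\min\{t_i,1\}-|t|)_+$. If $t\in\R^n_{\ge0}$ and
$|t|\le2$, then
$$
\delta_\infty(t)\le\delta(t)\le\max\{\delta_\infty(t),\,n/p\}.
$$
\end{lemma}

\begin{proof}
We may assume $t=c/q$. A line subbundle $N$ of the bundle $E$ of $\cS[q,c]$ is
given by coprime forms $A,B$ of the same degree $k$. If $Ax^q+By^q$ vanishes to
order $\gamma_i$ at $z_i$, then
$$
2\deg N-\deg E=-2k+\sum\big(2\min\{c_i,\gamma_i\}-c_i\big).
$$
For $k=0$ the values obtained are $-|c|$ and the numbers $2\min\{c_i,q\}-|c|$.
This proves the first inequality. For $k\ge q$ the value is at most
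$|c|-2q\le0$.

Suppose $0<k<q$, and write $(A,B)=(A_1^{q'},B_1^{q'})$ with $q'$ a power of $p$
as large as possible. Then $q'\le q/p$. Choose coordinates so that $y$ vanishes
at no $z_i$, set $y=1$, and let $D=A_1x^{q/q'}+B_1$. The polynomial
$$
A_1'B_1-A_1B_1'=A_1'D-A_1D'
$$
is nonzero, has degree at most $2k/q'-2$, and vanishes to order at least
$\gamma_i/q'-1$ at $z_i$. Hence
$2\deg N-\deg E\le\sum\gamma_i-2k\le(n-2)q'\le nq/p$.
\end{proof}

\section{Multigraded rings}\label{rings}

Let $R$ be a normal multigraded ring of dimension $d$ and complexity one. We
recall the standard description of $R$ by valuations; compare \cite{AH}.

Inverting all nonzero homogeneous elements gives a group algebra
$K(C)[M]=\bigoplus_{u\in M}K(C)\chi^u$, where $C$ is a smooth projective curve.
The {\it genus}\/ of $R$ is that of $C$. By normality, $R$ is the subring on
which $v_P\ge0$ for every homogeneous prime $P$ of height one. The valuation
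$v_P$ has the form
$$
v_P(f\chi^u)=m_P\ord_zf+\rho_P(u),
$$
where $z\in C$, $m_P\in\N$, and $\rho_P:M\to\Z$ is linear. The map
$(j,u)\mapsto m_Pj+\rho_P(u)$ takes $\Z\oplus M$ onto $\Z$. We say that $P$ is
{\it horizontal}\/ if $m_P=0$, and that $P$ {\it lies over}\/ $z$ otherwise.

After inverting one suitable homogeneous element, $R$ becomes the group algebra
of $M$ over the coordinate ring of an open subset of $C$. So there are finitely
many horizontal primes, and finitely many primes over each point. Moreover,
there are points $z_1,\dots,z_n$ such that over any other point lies a single
prime, with $m_P=1$ and $\rho_P=0$. At least one prime lies over each $z_i$,
because $R_0=K$. The {\it type}\/ of $R$ consists of $M$, the forms $\rho_P$ for
horizontal $P$, and, for each $i$, the set of pairs $(m_P,\rho_P)$ for $P$ over
$z_i$. It does not record the positions of the $z_i$.

For $u\in M\otimes\R$, set
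$$
\alpha_i(u)=\min_{P\text{ over }z_i}\frac{\rho_P(u)}{m_P},\qquad
\beta_i(u)=\max_{P\text{ over }z_i}\frac{\rho_P(u)+m_P-1}{m_P},
$$
$$
a=\sum\alpha_i,\qquad b=2-\sum\beta_i,\qquad
c=(\beta_1-\alpha_1,\dots,\beta_n-\alpha_n).
$$
Then $c\ge0$ and $a+b+|c|=2$. Let
$$
\Pi=\{u:\ a(u)\ge0,\ b(u)\ge0,\ 0\le\rho_P(u)\le1\text{ for all horizontal }P\}.
$$
If $C=\PP^1$, the rational polyhedron $\Pi$ is bounded. Indeed, an element
$u\in M$ of its recession cone satisfies $a(\pm u)\ge0$, and $\rho_P(u)=0$ for
horizontal $P$. So $R$ is nonzero in the degrees $\pm ku$ for some $k>0$, which
forces $u=0$. We normalize Lebesgue measure so that $M$ has covolume one.

\begin{lemma}\label{formula}
If $C$ has positive genus, then $s(R)=0$. If $C=\PP^1$, then
\begin{equation}\label{integral}
s(R)=\int_\Pi\min\{a,b\}\,du-\frac12\int_\Pi\big(\delta(c)-|a-b|\big)_+\,du,
\end{equation}
where $\delta$ is the function attached to the points $z_1,\dots,z_n$.
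\end{lemma}

\begin{proof}
Let $I_q$ be the ideal of elements which every $p^{-e}$-linear map $R\to R$ sends
into $\m$. Then $a_q=\dim_KR/I_q$, see \cite[\S4]{Tu}. The ideal $I_q$ is
homogeneous and contains $\m^{[q]}$, so $R/I_q$ lives in degrees of size $O(q)$.

Fix $u\in M$. To compute $(R/I_q)_u$ it is enough to use homogeneous maps taking
degree $u$ to degree $0$. By duality for the Frobenius map of $C$, such a map on
$K(C)[M]$ has the form
$$
\Phi(f\chi^{u+qw})=\Tr(\psi f)\chi^w\qquad(w\in M),
$$
and is zero in all other degrees. Here $\psi$ is a rational section of
$\omega_C^{1-q}$, and $\Tr:\omega_C^{1-q}\to\cO_C$ is the trace of Frobenius. It
takes the sections of order at least $k$ at $z$ onto the functions of order at
least $\lfloor k/q\rfloor$.

The map $\Phi$ preserves $R$ if and only if it preserves each of the conditions
$v_P\ge0$. Assume $\psi\neq0$, and let $P$ lie over $z$. The largest order of a
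function $f$ with $\ord_z\Tr(\psi f)\le j$ is $qj+q-1-\ord_z\psi$. So the
requirement at $P$ is that
$$
m_P(qj+q-1-\ord_z\psi)+\rho_P(u+qw)\le-1
\quad\text{whenever}\quad m_Pj+\rho_P(w)\le-1.
$$
Since $m_Pj+\rho_P(w)$ takes the value $-1$, this is equivalent to
$$
m_P\ord_z\psi\ge\rho_P(u)+(q-1)(m_P-1).
$$
For horizontal $P$, the requirement is similarly $\rho_P(u)\le q-1$.

Consequently $(R/I_q)_u=0$ unless $0\le\rho_P(u)\le q-1$ for all horizontal $P$.
When these inequalities hold, its dimension is the rank of the pairing
$(f,\psi)\mapsto\Tr(\psi f)^q$ on
$$
H^0\big(C,\cO(\textstyle\sum\bar\alpha_iz_i)\big)\times
H^0\big(C,\omega_C^{1-q}(-\textstyle\sum\bar\beta_iz_i)\big),
$$
where $\bar\alpha_i=\lfloor\alpha_i(u)\rfloor$ and
$$
\bar\beta_i=\max_{P\text{ over }z_i}
\Big\lceil\frac{\rho_P(u)+(q-1)(m_P-1)}{m_P}\Big\rceil\ge\bar\alpha_i.
$$
If $C$ has positive genus and the second space is nonzero, then
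$\sum\bar\alpha_i\le\sum\bar\beta_i\le0$, so the first has dimension at most one.
Hence $a_q=O(q^{d-1})$ and $s(R)=0$.

Let $C=\PP^1$. Set $\bar a=\sum\bar\alpha_i$, $\bar b=2q-2-\sum\bar\beta_i$ and
$\bar c_i=\bar\beta_i-\bar\alpha_i$. The pairing becomes the map
$S_{\bar a}\times S_{\bar b}\to K$ taking $(f,g)$ to the coefficient of
$(xy)^{q-1}$ in $fg\ell^{\bar c}$. Assume $\bar a,\bar b\ge0$, since otherwise
the rank is zero. The left kernel is then the degree $\bar a$ part of
$(x^q,y^q):\ell^{\bar c}$.

Let the syzygies of $x^q,y^q,\ell^{\bar c}$ be generated in degrees
$|\bar c|+d_1\le|\bar c|+d_2$. Then $d_1+d_2=\bar a+\bar b+2$ and
$d_2-d_1=q\delta(\bar c/q)$. A syzygy of degree $\bar a+|\bar c|<2q$ is
determined by its last coordinate, so the kernel has dimension
$(\bar a+1-d_1)_++(\bar a+1-d_2)_+$. The rank is therefore
$$
\min\{\bar a+1,\bar b+1,d_1\}
=\min\{\bar a,\bar b\}+1-\tfrac12\big(q\delta(\bar c/q)-|\bar a-\bar b|\big)_+.
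$$
Up to errors bounded independently of $q$ and $u$, the quantities
$\bar a,\bar b,\bar c$ are $q$ times the values of $a,b,c$ at $u/q$. As $\delta$
is Lipschitz, summing over $u$ and dividing by $q^d$ gives, up to $o(1)$, a
Riemann sum for \eqref{integral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(1)}]
Passing to the algebraic closure of a perfect field preserves the hypotheses and
the numbers $a_q$, so we may assume $K=\overline\F_p$. Complexity zero is covered
by \cite{Si}. By Lemma~\ref{formula} we may assume $C=\PP^1$, and the $\ell_i$
then have coefficients in a finite field.

Cut $\Pi$ into rational polytopes on which $a$, $b$, $c$ and $|a-b|$ are affine.
On each piece, the first integral in \eqref{integral} is rational. Since
$\delta(c)\le|c|\le2$, the second is the volume of the set of $(u,\xi)$ with $u$
in the piece, $|a-b|\le\xi\le2$, and $\xi\le\delta(c)$. This is rational by
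Lemma~\ref{volume}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Define $s_\infty$ by \eqref{integral}, with $\delta_\infty$ in place of $\delta$.
It is rational and depends only on the type. By Lemma~\ref{mason}, the
replacement lowers the second integrand by an amount between $0$ and $n/p$, and
does not change it where $|a-b|\ge n/p$.

The linear part of each affine piece of $a-b$ has the form
$\sum_i(\rho_{P_i}/m_{P_i}+\rho_{P_i'}/m_{P_i'})$ with $P_i,P_i'$ over $z_i$, so
it is at least $2a$ everywhere. Some $R_u$ has dimension at least two, so $a$
takes a positive value, and this linear part is nonzero. Hence the subset of
$\Pi$ where $|a-b|<n/p$ has measure $O(1/p)$, with a constant depending only on
the type.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{main}\,(1) works over any algebraically closed field
when an automorphism of $\PP^1$ moves the $z_i$ into $\PP^1(\overline\F_p)$, for
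instance when $n\le3$.

The genus and the type are also defined in characteristic zero. They are read off
from finitely many divisors and orders of vanishing, and so are preserved by
general reduction modulo $p$. Thus the F-signatures of the reductions of a normal
multigraded ring of complexity one converge to a rational number.
\end{remark}

\section{Examples}

\begin{example}\label{uv}
Let $f\in S$ be a form of degree $D>0$, and let
$$
T=S[U,fU^{-1}]\cong K[x,y,U,V]/(UV-f).
$$
It is spanned by the elements $gU^k$, where $k\in\Z$ and both $g$ and $gf^k$ are
forms in $S$. We grade $T$ by $(i,k)=(\deg g,k)$; this is an $\N^2$-grading in
the coordinates $(i,i+Dk)$. The valuations $v_P$ are $\ord_zg$ and
$\ord_z(gf^k)$ for $z\in\PP^1$. If $f=\ell^m$, then
$$
a=i+D\min\{0,k\},\qquad c=|k|m,\qquad a-b=2i+Dk-2.
$$
When $f$ is a product of $n\ge2$ distinct linear forms, $\delta_\infty(c)$
vanishes, and
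$$
s_\infty=\frac12\int_0^{2/n}(2-nk)^2\,dk=\frac4{3n}.
$$
\end{example}

In the rest of this section we fix an element $\theta\in K$ transcendental over
$\F_p$, and construct the ring of Theorem~\ref{main}\,(2). We first encode Lech's
equation in a sequence of cells. This produces a sparse sequence of peaks of
$\delta$ converging to a single point. We then choose a ring for which the second
integral in \eqref{integral} sees only these peaks.

\begin{lemma}\label{lech}
There exist points $z_1,\dots,z_{10}$, a power $Q$ of $p$, a vector
$w\in\N^{10}$ with $w_3,\dots,w_{10}>0$, and coprime forms $G,H$ of equal
positive degree, with the following property. Let $B=Q^k$ with $k\ge4$, and set
$$
\cE_0=\langle G,H\rangle,\qquad \cE_{j+1}=\cE_j[B,w].
$$
Then $\cE_j=\langle G_j,H_j\rangle$ for coprime forms of equal degree, and
$G_j/H_j$ takes the same value at $z_1$ and $z_2$ if and only if
$j\in\{1,p,p^2,\dots\}$.
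\end{lemma}

\begin{proof}
Let $r\ne p$ be an odd prime, and $\zeta\in K$ a primitive $r$th root of unity.
For a power $Q\equiv1\bmod r$ of $p$, let $\nu=(Q-1)/r$. Then
$\lambda\mapsto\lambda^\nu$ is a character of $\F_Q^\times$ of order $r$ which is
trivial on $-1$.

We use a standard consequence of Weil's bound for character sums
\cite[Theorem 5.41]{LN}. Given distinct $\lambda_1,\dots,\lambda_k\in\F_Q$ with
$k\le9$, the number of $\lambda\in\F_Q$ for which the $(\lambda-\lambda_i)^\nu$
are prescribed $r$th roots of unity is $Q/r^k+O(\sqrt Q)$. So for large $Q$ we
can choose distinct $\lambda_1,\dots,\lambda_{10}\in\F_Q$, one at a time, such
that for $i\neq j$
$$
(\lambda_i-\lambda_j)^\nu=
\begin{cases}
\zeta&\text{if $\{i,j\}$ is one of }\{1,4\},\{1,6\},\{2,8\},\{2,10\},\\
1&\text{otherwise.}
\end{cases}
$$
Let $\ell_i=x-\lambda_iy$.

Say that a cell {\it realizes}\/ $(\mu_1,\dots,\mu_{10})\in(\PP^1)^{10}$ if it
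can be written as $\langle G,H\rangle$ with $\deg G=\deg H$, in such a way that
$(G/H)(z_k)=\mu_k^{Q^h}$ for all $k$ and some fixed $h\ge0$. Changing the basis
$G,H$ shows that this property is unaffected by applying one element of
$\mathrm{PGL}_2(K)$ to all the $\mu_k$. It is also preserved by the operation
$[Q,0]$. For $\mu\ne\mu'$, let $\phi_{\mu,\mu'}\in\mathrm{PGL}_2(K)$ be the map
which is multiplication by $\zeta$ in a coordinate where $\mu=0$ and
$\mu'=\infty$.

Let $(i,j,l)$ be one of $(3,4,1)$, $(5,6,1)$, $(7,8,2)$, $(9,10,2)$, and suppose
that $\cE$ realizes a tuple with $\mu_i\ne\mu_j$. We claim that
$\cE[Q,\nu(\e_i+\e_j)]$ realizes the same tuple with $\mu_l$ replaced by
$\phi_{\mu_i,\mu_j}(\mu_l)$. Indeed, we may assume $\mu_i=0$ and $\mu_j=\infty$.
By \eqref{step}, the function $G/H$ is replaced by $(G/H)^Q(\ell_j/\ell_i)^\nu$.
Since $\nu<Q$, this still has a zero at $z_i$ and a pole at $z_j$. The factor
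$(\ell_j/\ell_i)^\nu$ equals $\zeta$ at $z_l$, and equals $1$ at the seven
remaining points. As $\zeta^Q=\zeta$, the claim follows.

Next, the product
$$
\begin{pmatrix}\zeta&0\\1&1\end{pmatrix}\begin{pmatrix}\zeta&\xi\\0&1\end{pmatrix}
$$
has determinant $\zeta^2$, and its trace $\zeta^2+\xi+1$ can be any element of
$K$. Both factors have eigenvalues $\zeta$ and $1$. Hence every element of
$\mathrm{PGL}_2(K)$ with two distinct fixed points is a product of two maps of
the form $\phi_{\mu,\mu'}$. Choose $\mu_3,\dots,\mu_{10}$ such that
$$
\phi_{\mu_5,\mu_6}\phi_{\mu_3,\mu_4}(\mu)=\theta\mu,\qquad
\phi_{\mu_9,\mu_{10}}\phi_{\mu_7,\mu_8}(\mu)=(\theta+1)(\mu+1)-1
$$
for all $\mu$, and let $\mu_1=1$ and $\mu_2=0$. By interpolation there are coprime
forms $G,H$ of equal positive degree with $(G/H)(z_k)=\mu_k$ for all $k$. Set
$$
w=\nu\big(Q^3(\e_3+\e_4)+Q^2(\e_5+\e_6)+Q(\e_7+\e_8)+(\e_9+\e_{10})\big).
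$$
The operation $[B,w]$ is $[B/Q^4,0]$ followed by the four operations in the
claim. So $\cE_j$ realizes
$$
\big(\theta^j,\ (\theta+1)^j-1,\ \mu_3,\dots,\mu_{10}\big).
$$
The first two entries agree precisely when $j\in\{1,p,p^2,\dots\}$.
\end{proof}

\begin{lemma}\label{peaks}
There exist points $z_1,\dots,z_n$, a vector $v\in\Q_{>0}^n$, and positive
rational numbers $\tau_0,\kappa$ with
$$
\kappa<2\le|v|\le3,\qquad \tau_0|v|<2,\qquad \delta(\tau_0v)=0,
$$
such that the function
$$
\Gamma(\xi)=\big(\delta((\tau_0+\xi)v)-\kappa\xi\big)_+
$$
has the following property. There are arbitrarily small $\eta>0$ for which
$\Gamma$ vanishes on $[\eta/8,\eta]$ and $\int_0^\eta\Gamma(\xi)^3\,d\xi$ is
transcendental.
\end{lemma}

\begin{proof}
Take the data of Lemma~\ref{lech}, and let $g=\deg G$. We first obtain $\cE_0$
from $\cS$. The ideal $(G,H)$ contains all forms of degree $2g$. So there is a
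$2\times2$ matrix $X$ of forms of degree $g$ with
$$
\begin{pmatrix}\ell_1^{2g}\\ \ell_2^{2g}\end{pmatrix}=X\begin{pmatrix}G\\H\end{pmatrix},
\qquad\text{and hence}\qquad
\operatorname{adj}(X)\begin{pmatrix}\ell_1^{2g}\\ \ell_2^{2g}\end{pmatrix}
=\det(X)\begin{pmatrix}G\\H\end{pmatrix}.
$$
The forms $\ell_1^{2g},\ell_2^{2g}$ have no nonzero syzygy with entries of degree
$g$, so $\det X\ne0$. Add the zeros of $\det X$ to the list $z_1,\dots,z_{10}$,
extend $w$ by zeros, and write $\det X=\ell^{c'}$ up to a scalar. Then $|c'|=2g$.

The rows of $\operatorname{adj}(X)$ generate a subsheaf of $\cO(-2g)^2$ of
colength $2g$. It is contained in the bundle of
$\langle\ell_1^{2g},\ell_2^{2g}\rangle[1,c']$, which has the same colength, so the
two are equal. Thus $\langle\ell_1^{2g},\ell_2^{2g}\rangle[1,c']=\cE_0$. Since
$\cS=\langle\ell_1,\ell_2\rangle$, equation \eqref{step} now gives, for every
power $q_0>2g$ of $p$,
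$$
\cS[q_0,c_0]=\cE_0,\qquad\text{where }c_0=(q_0-2g)(\e_1+\e_2)+c'.
$$

Set $W=|w|$, $\varepsilon=1/(4W)$ and $\kappa=2-4\varepsilon$. Choose $B$ so large
that $t_0=w/(B-1)$ satisfies $|t_0|\le\varepsilon$. Then choose $q_0$ so large
that
$$
v=\frac{c_0+t_0}{q_0-2g}\qquad\text{satisfies}\qquad|v-\e_1-\e_2|\le\varepsilon.
$$
Let $\tau_0=(q_0-2g)/q_0$, so that $\tau_0|v|=2-(2g-|t_0|)/q_0<2$. Define
$\Delta_j(\xi)=\delta_{\cE_j}(t_0+\xi v)$. As $(w+t_0)/B=t_0$, equation
\eqref{zoom} gives
\begin{equation}\label{scale}
\Delta_j(\xi)=q_0B^j\,\delta\Big(\Big(\tau_0+\frac{\xi}{q_0B^j}\Big)v\Big).
\end{equation}
Each $\cE_j$ has gap zero, so $\Delta_j(0)\le|t_0|$. Letting $j\to\infty$ in
\eqref{scale}, we get $\delta(\tau_0v)=0$. We now examine the numbers
$$
\gamma_j=\int_{W/B}^W\big(\Delta_j(\xi)-\kappa\xi\big)_+^3\,d\xi.
$$

Suppose $j\notin\{1,p,p^2,\dots\}$. After a change of basis we have
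$\ell_1\mid G_j$ and $\ell_2\mid H_j$. By \eqref{step},
$\delta_{\cE_j}(\xi(\e_1+\e_2))=0$ for $0\le\xi\le1$, and so
$$
\Delta_j(\xi)\le|t_0|+\varepsilon\xi+2(\xi-1)_+\qquad\text{for all }\xi\ge0.
$$
For $W/B\le\xi\le1$ we have $|t_0|\le(1+\varepsilon)\xi$, whence
$\Delta_j(\xi)\le(1+2\varepsilon)\xi\le\kappa\xi$. For $1\le\xi\le W$ we have
$$
\Delta_j(\xi)\le(2+2\varepsilon)\xi-2\le(2+2\varepsilon-2/W)\xi\le\kappa\xi.
$$
Thus the integrand vanishes, and $\gamma_j=0$.

Suppose $j\in\{1,p,p^2,\dots\}$. After a change of basis, $G_j$ vanishes at both
$z_1$ and $z_2$. Lemma~\ref{linear} gives $\delta_{\cE_j}(\e_1+\e_2)=2$. Hence
$\Delta_j(1)\ge2-2\varepsilon>\kappa$, and $\gamma_j>0$.

We claim that the $\gamma_j$ belong to a finite set of rational numbers. Fix $q$
with $q\kappa W/B>2n$. Cut $[W/B,W]$ into finitely many intervals with rational
endpoints, on each of which $q(t_0+\xi v)$ stays in one cube $c+[0,1]^n$ with
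$c\in\N^n$. If $\Delta_j(\xi)>\kappa\xi$ somewhere on such an interval, then
$n<\gap\cE_j[q,c]\le|c|$ by \eqref{zoom}. By Lemma~\ref{linear}, the restriction
of $\Delta_j$ to the interval is then one of finitely many affine functions with
rational coefficients. This proves the claim.

Let $\eta=W/(q_0B^j)$, where $j\notin\{1,p,p^2,\dots\}$. By \eqref{scale},
$\Gamma$ vanishes on $[\eta/B,\eta]\supset[\eta/8,\eta]$, and
$$
q_0^4\int_0^\eta\Gamma(\xi)^3\,d\xi=\sum_{p^k>j}\gamma_{p^k}B^{-4p^k}.
$$
Multiply this series by a common denominator of the $\gamma_{p^k}$, and call the
sum $\Sigma$. Its partial sums have the form $A_k/q_k$, with $A_k\in\Z$ and
$q_k=B^{4p^k}$, and $0<\Sigma-A_k/q_k=O(q_k^{-p})$. Ridout's theorem \cite{Ri}
says that if $\Sigma$ is a real algebraic number and $\mu>1$, then
$0<|\Sigma-A/q|<q^{-\mu}$ has only finitely many solutions with $A\in\Z$ and $q$
a power of $p$. Taking $\mu=3/2$ shows that $\Sigma$ is transcendental.
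\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(2)}]
Take the data of Lemma~\ref{peaks}. Choose a positive integer $N_0$ with
$N_0v\in\N^n$, and let $T$ be the ring of Example~\ref{uv} for $f=\ell^{N_0v}$.
We write degrees in $T$ in the coordinates
$$
(\sigma,\tau)=(2i+Dk,\,N_0k).
$$
They generate a lattice $L\subset\Q^2$, and the functions of Example~\ref{uv}
become
\begin{equation}\label{abc}
a=\tfrac12(\sigma-|v||\tau|),\qquad c=|\tau|v,\qquad a-b=\sigma-2.
\end{equation}

Let $\omega_0=(2,\tau_0)$. Choose positive integers $N_1,N_2$ with
$N_1\omega_0\in L$ and $N_2(\kappa,-1)\in L$. Consecutive numbers of the form
$N_2/N$, with $N\equiv1\bmod N_1$, have ratio tending to $1$. So by
Lemma~\ref{peaks} we can choose $\eta=N_2/N$ of this form such that
$$
\eta<\tau_0,\qquad |v|(\tau_0+2\eta)<2,\qquad \Gamma=0\text{ on }[\eta/4,\eta],
$$
and $\int_0^\eta\Gamma^3$ is transcendental. Set
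$$
\omega_1=\eta(\kappa,-1),\qquad
\omega_2=(\sigma_2,\tau_2)=\tfrac12(\omega_0-\omega_1).
$$
Then $\sigma_2>|v|\tau_2$ and $0<\tau_2<1$. For $u\in\R^3$ let
$\Lambda(u)=u_1\omega_1+(u_2+u_3)\omega_2$, and let
$M=\{u\in\Z^3:\Lambda(u)\in L\}$. Our ring is
$$
R=\bigoplus_{u\in M\cap\N^3}T_{\Lambda(u)}\,Y_1^{u_1}Y_2^{u_2}Y_3^{u_3}
\ \subset\ T[Y_1,Y_2,Y_3].
$$
It is the degree zero part of $T[Y_1,Y_2,Y_3]$ when $Y_1,Y_2,Y_3$ are given the
degrees $-\omega_1,-\omega_2,-\omega_2$. Hence it is a finitely generated normal
domain, and $R_0=K$.

We regard $\sigma,\tau,k,a,b,c$ as functions of $u$ by composing with $\Lambda$.
For $u\in M\cap\N^3$ with $a(u)\ge0$, we have $\dim R_u=a(u)+1$. Since $a$ is
positive at $\omega_2$, these degrees generate $M$. So $R$ has complexity one and
dimension four, and $C=\PP^1$.

Next we find the valuations $v_P$. A homogeneous element $gU^kY^u$ of $K(C)[M]$
lies in $R$ if and only if the valuations
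$$
u_1,\quad u_2,\quad u_3,\quad \ord_zg,\quad \ord_z(gf^k)\qquad(z\in\PP^1)
$$
are nonnegative on it; the last two coincide unless $f$ vanishes at $z$. All of
them have value group $\Z$. For the first three, this is because $M$ contains
$(0,1,-1)$ and $(1,1-N,1-N)$, the image of the latter under $\Lambda$ being
$N\omega_1-(N-1)\omega_0\in L$.

None of these valuations can be omitted. For the first three, note that $a$ is
positive at $(0,-1,2)$, at $(0,2,-1)$, and at $(-1,h,h)$ for $h\gg0$, and take
multiples of these vectors lying in $M$. For the others, a positive combination
of $\omega_1$ and $\omega_2$ has $\tau=0$ and $\sigma>0$. So there are
$u\in M\cap\N^3$ with $a(u)\ge0$ and with $k$ of either sign. Given such a $u$,
take $g=f^{(-k)_+}g_0/\ell_z$, where $\ell_z$ is a linear form defining $z$, and
$g_0$ is a form of degree $a(u)+1$ not vanishing at $z$. The only listed
valuation which is negative on $gU^kY^u$ is $\ord_zg$ if $k>0$, and is
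$\ord_z(gf^k)$ if $k<0$.

An irredundant defining family of a Krull domain consists of the valuations of
its height one primes, so the listed valuations are exactly the $v_P$. Therefore
the functions $a,b,c$ of $R$ are given by \eqref{abc}, and the horizontal
conditions defining $\Pi$ say that $u\in[0,1]^3$. On this cube $\sigma\le2$, so
$b\ge a$. Consequently $\Pi=\{u\in[0,1]^3:a(u)\ge0\}$. The first integral in
\eqref{integral} is rational, and it remains to compute
$$
J=\int_\Pi\big(\delta(|\tau|v)-(2-\sigma)\big)_+\,du.
$$

Set $u'=1-u_1$, $u''=2-u_2-u_3$, $\xi=\tau-\tau_0$, and
$\kappa'=1+\kappa\tau_0/2$. Then
$$
\xi=\eta u'-\tau_2u'',\qquad
2-\sigma=\kappa\eta u'+\sigma_2u''=\kappa\xi+\kappa'u''.
$$
On $\Pi$ we have $u',u''\ge0$, $\tau\ge-\eta$, and $\xi\le\eta$. If $\xi\le0$,
then $|\tau|\le\tau_0$. Since $\delta(\tau_0v)=0$, we get
$$
\delta(|\tau|v)\le|v|(\tau_0-|\tau|)\le-|v|\xi\le|v|\tau_2u''\le2-\sigma,
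$$
so the integrand vanishes. If $\xi>0$, the integrand is
$(\Gamma(\xi)-\kappa'u'')_+$, which vanishes unless
\begin{equation}\label{support}
0<\xi<\eta/4\qquad\text{and}\qquad0\le\kappa'u''<\Gamma(\xi).
\end{equation}

Conversely, suppose $(\xi,u'')$ satisfies \eqref{support}. Since
$\Gamma(\xi)\le(|v|-\kappa)\xi\le3\xi$, we have
$$
u''\le3\xi<1,\qquad 0<u'=\frac{\xi+\tau_2u''}{\eta}<1,\qquad
2a\ge2-|v|(\tau_0+2\xi)>0.
$$
So the points of $\Pi$ with these values of $\xi$ and $u''$ form a segment, along
which $u_2$ ranges over an interval of length $u''$. It follows that
\begin{align*}
J&=\frac1{\eta\,[\Z^3:M]}\int_0^\eta\!\int_0^\infty
\big(\Gamma(\xi)-\kappa'u''\big)_+\,u''\,du''\,d\xi\\
&=\frac1{6\kappa'^2\eta\,[\Z^3:M]}\int_0^\eta\Gamma(\xi)^3\,d\xi.
\end{align*}
This number is transcendental, and hence so is $s(R)$ by Lemma~\ref{formula}. In
particular $s(R)>0$, so $R$ is strongly F-regular by \cite{AL}.
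\end{proof}

\end{document}
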